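\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem,fullpage,hyperref}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\BMO}{\mathrm{BMO}}
\DeclareMathOperator{\rad}{r}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{propo}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A short proof of the characterizations of weak reverse H\"older inequalities on metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kinnunen, Kurki, and Mudarra proved that ten conditions on a weight, among them the weak reverse H\"older inequality, are equivalent on every open subset of a metric space with a doubling measure. We give a short proof of their theorem. Its three difficult implications all follow from one chain of level sets of the maximal function of a characteristic function, and this chain does not depend on the weight. The argument also improves the smallness threshold in the theorem from $C_d^{-5}$ to $C_d^{-4}$, where $C_d$ is the doubling constant.
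\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be an open set in a metric space $X$ that carries a doubling measure $\mu$. A weight $w$ on $\Omega$ satisfies a weak reverse H\"older inequality if, for some $p>1$ and $C>0$,
\begin{equation}\label{wrh}
\left(\fint_B w^p\dd\mu\right)^{1/p}\le C\fint_{2B}w\dd\mu
\end{equation}
whenever $B$ is a ball with $2B\Subset\Omega$. Such a weight need not be doubling. This is the main obstacle to adapting the classical theory of $A_\infty$ weights, since an estimate on a ball cannot be transferred to a smaller concentric ball.

Weak $A_\infty$ conditions in Euclidean spaces go back to Sawyer \cite{Saw}. Spadaro \cite{Spa} showed that a qualitative condition of this kind is equivalent to \eqref{wrh}. In spaces of homogeneous type, Anderson, Hyt\"onen, and Tapiola \cite{AHT} derived \eqref{wrh} from a weak Fujii--Wilson condition by means of adjacent dyadic systems. Kinnunen, Kurki, and Mudarra \cite[Theorem 3.1]{KKM} then established the equivalence of ten conditions, which we restate as Theorem~\ref{main}. More recently, Myyryl\"ainen \cite{Myy} obtained \eqref{wrh} from a weak Gurov--Reshetnyak condition, and Prats \cite{Pra} obtained it from the Bennewitz--Lewis condition on closed subsets of Euclidean spaces. Both of these proofs iterate a Calder\'on--Zygmund decomposition built from the weight.

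Three implications carry the difficulty of the theorem, and each has its own proof in \cite{KKM}. The qualitative $A_\infty$ condition is handled by stopping radii for the weight, followed by an iteration over a sequence of expanding balls. The Fujii--Wilson condition goes through a reverse weak type inequality and an $L\log L$ estimate. The $\BMO$ condition relies on the Coifman--Rochberg theorem and on the fact that logarithms of $A_1$ weights are in $\BMO$. The last two arguments also need a further covering to restore the dilation factor $2$.

In this article one construction replaces all of these. Given a small set $F\subset B$, we consider the level sets
\[
U_k=\{M\chi_F>\delta^k\},\qquad U_1\subset\dots\subset U_m\subset 2B,
\]
where $m$ is comparable to $\log(\mu(B)/\mu(F))$. By the weak type inequality, $U_k$ fills only a small portion of each Whitney ball of $U_{k+1}$. The qualitative $A_\infty$ condition then makes $w(U_k)$ grow geometrically. The Fujii--Wilson condition is applied to the disjoint layers $U_{k+1}\setminus U_k$, and the $\BMO$ condition to the function $\sum_k\chi_{U_k}$. Each deduction takes a few lines. The failure of doubling does no harm, because the enlarged Whitney balls stay in $U_{k+1}$ and have bounded overlap. The only results we quote are the maximal function theorem, the Lebesgue differentiation theorem, and the John--Nirenberg inequality. The last of these serves a single routine implication, as it does in \cite{KKM}.

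The ingredients have a history. Our chain is a version of the good $\varepsilon$-covers introduced for elliptic measure by Kenig, Koch, Pipher, and Toro \cite{KKoPT}; see also \cite{KKiPT}. Summing an $A_\infty$ condition over a Whitney cover is the good-$\lambda$ method of Coifman and Fefferman \cite{CF}. The separation of small and large balls in Lemma~\ref{chain} is the one behind the Coifman--Rochberg theorem \cite{CR}. The function $\sum_k\chi_{U_k}$ is a discrete form of the logarithmic test function in \cite{KKM}, and the localization to $2B$ and most of the routine implications also follow that paper. Our use of disjoint layers resembles the sparse argument by which Ombrosi, P\'erez, Rela, and Rivera-R\'ios \cite{OPRR} relate the Fujii--Wilson and $\BMO$ conditions in $\mathbb{R}^n$. Our contribution is the observation that one such chain proves all three implications, within the stated range of constants.

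Section~\ref{sec:pre} contains the two geometric lemmas. In Section~\ref{sec:char} we state the theorem and reduce it to one self-improvement result, which is proved in Section~\ref{sec:qual}. We close with dilation factors other than $2$.

\section{Preliminaries}\label{sec:pre}

We work in the setting of \cite{KKM}. Thus $(X,d)$ is a complete metric space, and $\mu$ is a Borel regular measure such that $0<\mu(2B)\le C_d\mu(B)<\infty$ for all balls $B$, where $C_d>1$. Balls are open and come with a center and a radius $\rad(B)$, and $aB$ is the concentric ball of radius $a\rad(B)$. We write $E\Subset\Omega$ if $\overline E$ is a compact subset of $\Omega$. A weight on $\Omega$ is a nonnegative function $w\in L^1_{\mathrm{loc}}(\Omega)$. We put $w(E)=\int_Ew\dd\mu$ and $f_B=\fint_Bf\dd\mu=\mu(B)^{-1}\int_Bf\dd\mu$, as well as
\[
Mf(x)=\sup_{B\ni x}\fint_B|f|\dd\mu
\qquad\text{and}\qquad
\|f\|_{\BMO(\Omega)}=\sup_{B\subset\Omega}\fint_B|f-f_B|\dd\mu.
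\]
The sets $\{Mf>t\}$ are unions of balls and hence open.

By the maximal function theorem, $M$ is bounded on $L^p(X)$ for $p>1$, and there is a constant $A=A(C_d)\ge1$ with
\begin{equation}\label{weak}
\mu(\{Mf>t\})\le\frac At\int_X|f|\dd\mu,\qquad t>0.
\end{equation}
By the Lebesgue differentiation theorem, $Mf\ge|f|$ almost everywhere. For these facts see \cite[Chapters 1 and 2]{Hei}. The John--Nirenberg inequality is used in the form
\begin{equation}\label{JN}
\left(\fint_B|f-f_B|^q\dd\mu\right)^{1/q}\le C(q,C_d)\|f\|_{\BMO(\Omega)},
\qquad 11B\Subset\Omega,\quad 1\le q<\infty;
\end{equation}
see \cite[Proposition 3.19]{BB}.

The first lemma is the usual Whitney covering. We include a proof because the overlap constant determines the threshold in the main theorem. For $\sigma>1$, let
\[
N_\sigma=C_d^{\lceil\log_2(5\sigma+1)\rceil},\qquad\text{so that}\quad N_2=C_d^4.
\]

\begin{lemma}\label{whitney}
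Let $\sigma>1$. Every open set $U\ne X$ is covered by countably many balls $B_i$ such that $\sigma B_i\subset U$, $10\sigma B_i\not\subset U$, and $\sum_i\chi_{\sigma B_i}\le N_\sigma$.
\end{lemma}

\begin{proof}
Let $\rho(x)=d(x,X\setminus U)/(9\sigma)$. Choose a maximal set of points $x_i\in U$ with $d(x_i,x_j)\ge\min\{\rho(x_i),\rho(x_j)\}$ for $i\ne j$, and let $B_i=B(x_i,\rho(x_i))$. These balls cover $U$ by maximality, and clearly $\sigma B_i\subset U$ and $10\sigma B_i\not\subset U$.

Suppose that $y\in\sigma B_i$ for all $i$ in a finite set $I$, and put $a=\frac9{10}\rho(y)$. For $i\in I$ we have $|\rho(y)-\rho(x_i)|<\rho(x_i)/9$, and so $a<\rho(x_i)<\frac54a$. Hence $a<d(x_i,x_j)<\frac52\sigma a$ for distinct $i,j\in I$. The balls $D_i=B(x_i,a/2)$, $i\in I$, are therefore disjoint and contained in $(5\sigma+1)D_j$ for each $j\in I$. Taking the $D_j$ of least measure gives $\#I\le N_\sigma$. Bounded overlap and the separability of $X$ imply that the family is countable.
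\end{proof}

The second lemma provides the chain of level sets.

\begin{lemma}\label{chain}
Given $\sigma>1$ and $0<\varepsilon\le\frac12$, there is $\delta=\delta(\sigma,\varepsilon,C_d)\in(0,1)$ with the following property. Let $m\ge1$ be an integer, and let $F$ be a measurable subset of a ball $B$ with $\mu(F)\le\delta^{m+1}\mu(B)$. Then the open sets $U_k=\{M\chi_F>\delta^k\}$ satisfy
\begin{equation}\label{nested}
\mu(F\setminus U_1)=0,\qquad U_1\subset\dots\subset U_m\subset2B,\qquad B\not\subset U_m.
\end{equation}
Moreover, if $1\le j\le k\le m$ and $D$ is a ball with $10\sigma D\not\subset U_k$, then
\begin{equation}\label{thin}
\mu(D\cap U_j)\le\varepsilon^{k-j}\mu(D).
\end{equation}
\end{lemma}

\begin{proof}
Take $K=K(\sigma,C_d)\ge1$ such that $\mu(12\sigma D)\le K\mu(D)$ for every ball $D$, and let $\delta=\varepsilon/(AK)$.

We have $\mu(F\setminus U_1)=0$ since $M\chi_F=1$ almost everywhere on $F$. By \eqref{weak}, $\mu(U_m)\le A\delta\mu(B)<\mu(B)$, so $B\not\subset U_m$. If a ball $D$ meets both $F$ and $X\setminus2B$, then $\rad(D)>\rad(B)/2$. Thus $B\subset5D$ and $\mu(F)\le K\delta^{m+1}\mu(D)\le\delta^m\mu(D)$. This shows that $U_m\subset2B$, and \eqref{nested} follows.

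For \eqref{thin} we may assume $j<k$. Fix $z\in10\sigma D\setminus U_k$, and let $D'$ be a ball that meets $D$. If $\rad(D')\ge\rad(D)$, then $z\in12\sigma D'$, and so
\[
\mu(F\cap D')\le\delta^k\mu(12\sigma D')\le K\delta^k\mu(D')\le\delta^j\mu(D').
\]
Otherwise $D'\subset12\sigma D$. Consequently $D\cap U_j\subset\{M\chi_{F\cap12\sigma D}>\delta^j\}$. Since $z\in12\sigma D$, inequality \eqref{weak} yields
\[
\mu(D\cap U_j)\le A\delta^{-j}\mu(F\cap12\sigma D)\le AK\delta^{k-j}\mu(D)\le\varepsilon^{k-j}\mu(D).\qedhere
\]
\end{proof}

We will combine the two lemmas as follows. For $1\le k<m$, the set $U_{k+1}$ is a proper subset of $X$ by \eqref{nested}. Its Whitney balls $B_i$, taken with the same $\sigma$, satisfy
\begin{equation}\label{key}
U_k\subset\bigcup_iB_i,\qquad
\mu(B_i\cap U_k)\le\varepsilon\mu(B_i),\qquad
\sum_i\chi_{\sigma B_i}\le N_\sigma\chi_{U_{k+1}}.
\end{equation}

\section{Characterizations of the weak reverse H\"older class}\label{sec:char}

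We keep the labels of \cite[Theorem 3.1]{KKM}. That theorem is the case $\eta_0=C_d^{-5}$ of the following one.

\begin{theorem}\label{main}
Let $w$ be a weight on an open set $\Omega\subset X$, and fix $0<\eta_0\le C_d^{-4}$. The conditions below are equivalent. In each of them, $B$ ranges over the balls with $2B\Subset\Omega$ and $F$ over the measurable subsets of $B$, and the constants and the function $\phi$ are independent of $B$ and $F$.
\begin{enumerate}[label=\normalfont(\alph*),itemsep=4pt]
\item\label{a} For each $\eta>0$ there is $\varepsilon>0$ such that $w(F)\le\eta w(2B)$ whenever $\mu(F)\le\varepsilon\mu(B)$.
\item\label{b} For some $0<\eta<\eta_0$ and $\varepsilon>0$, we have $w(F)\le\eta w(2B)$ whenever $\mu(F)\le\varepsilon\mu(B)$.
\item\label{c} For some $p>1$ and $C>0$, we have $\fint_Bw^p\dd\mu\le C(w_{2B})^p$.
\item\label{d} For some $C,\alpha>0$, we have $w(F)\le C(\mu(F)/\mu(B))^\alpha w(2B)$.
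\item\label{e} For some $C>0$, we have $\int_BM(w\chi_B)\dd\mu\le Cw(2B)$.
\item\label{f} For some $\alpha>0$ and $0<\beta<\eta_0$, we have $w(B\cap\{w\ge\alpha w_{2B}\})\le\beta w(2B)$.
\item\label{g} For some $C>0$, we have $\int_Bw\log^+(w/w_{2B})\dd\mu\le Cw(2B)$.
\item\label{h} For some nondecreasing $\phi\colon(0,\infty)\to(0,\infty)$ with $\phi(0^+)=0$, we have
\[
w(F)\le\phi(\mu(F)/\mu(B))\,w(2B).
\]
\item\label{i} For some $C>0$, we have $\int_B|f-f_B|w\dd\mu\le Cw(2B)$ whenever $11B\Subset\Omega$ and $\|f\|_{\BMO(\Omega)}\le1$.
\item\label{j} For some $C>0$ and some nondecreasing $\phi\colon(1,\infty)\to(0,\infty)$ with $\phi(\infty)=\infty$, we have
\[
\int_{B\cap\{w>w_{2B}\}}w\,\phi(w/w_{2B})\dd\mu\le Cw(2B).
\]
\end{enumerate}
\end{theorem}

The inequalities are understood to hold trivially if $w(2B)=0$ or $\mu(F)=0$, and we disregard these cases.

It is convenient to allow other dilations in the qualitative condition. For $\sigma>1$ and $\eta>0$, we say that $W(\sigma,\eta)$ holds if there is $\varepsilon>0$ such that
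\[
\mu(F)\le\varepsilon\mu(B)\quad\implies\quad w(F)\le\eta w(\sigma B)
\]
for all balls $B$ with $\sigma B\Subset\Omega$ and all measurable $F\subset B$. In this notation, \ref{b} says that $W(2,\eta)$ holds for some $\eta<\eta_0$. In Section~\ref{sec:qual} we prove that $W(\sigma,\eta)$ implies \ref{d} and \ref{c} as soon as $\eta<1/N_\sigma$. Here we show that each of the other conditions follows from \ref{c} or \ref{d} and leads back to such a $W(\sigma,\eta)$.

\begin{propo}\label{easy}
\ref{d} $\Rightarrow$ \ref{h} $\Rightarrow$ \ref{a} $\Rightarrow$ \ref{b}, and \ref{c} $\Rightarrow$ \ref{g} $\Rightarrow$ \ref{j} $\Rightarrow$ \ref{f} $\Rightarrow$ \ref{b}.
\end{propo}

\begin{proof}
For the first chain, take $\phi(t)=Ct^\alpha$ in \ref{h}, and then choose $\varepsilon$ with $\phi(\varepsilon)\le\eta$ in \ref{a}. The last step is trivial.

Assume \ref{c}. Since $\log^+t\le t^{p-1}/(p-1)$, the integral in \ref{g} is at most $C\mu(B)w_{2B}/(p-1)$, which proves \ref{g}. Condition \ref{g} is \ref{j} with $\phi=\log$. If \ref{j} holds and $\alpha>1$, then
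\[
\phi(\alpha)\,w(B\cap\{w\ge\alpha w_{2B}\})\le Cw(2B),
\]
and a large $\alpha$ gives \ref{f}. Finally, if \ref{f} holds and $\mu(F)\le\varepsilon\mu(B)$, then
\[
w(F)\le\beta w(2B)+\alpha w_{2B}\mu(F)\le(\beta+\alpha\varepsilon)w(2B),
\]
and a small $\varepsilon$ gives \ref{b}.
\end{proof}

\begin{propo}\label{fujii}
\ref{c} $\Rightarrow$ \ref{e} $\Rightarrow$ $W(4,\eta)$ for every $\eta>0$.
\end{propo}

\begin{proof}
By H\"older's inequality, the boundedness of $M$ on $L^p(X)$, and \ref{c}, the average of $M(w\chi_B)$ over $B$ is at most a constant times $w_{2B}$. This gives \ref{e}.

Assume \ref{e}, and use Lemma~\ref{chain} with $\sigma=2$ and $\varepsilon=\frac12$. Let $4B\Subset\Omega$ and $m\ge2$, and let $F\subset B$ satisfy $\mu(F)\le\delta^{m+1}\mu(B)$. Fix $1\le k<m$ and take the balls $B_i\subset2B$ from \eqref{key}. We have $M(w\chi_{2B})\ge w_{B_i}$ on $B_i$, and $\mu(B_i\setminus U_k)\ge\mu(B_i)/2$. Therefore
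\[
w(F)\le\sum_iw(B_i)\le2\sum_i\int_{B_i\setminus U_k}M(w\chi_{2B})\dd\mu
\le2N_2\int_{U_{k+1}\setminus U_k}M(w\chi_{2B})\dd\mu.
\]
The sets $U_{k+1}\setminus U_k$ are disjoint subsets of $2B$. Summing over $k$ and applying \ref{e} to $2B$, we obtain $(m-1)w(F)\le2N_2Cw(4B)$. It remains to choose $m$ large.
\end{proof}

\begin{propo}\label{bmo}
\ref{c} $\Rightarrow$ \ref{i} $\Rightarrow$ $W(11,\eta)$ for every $\eta>0$.
\end{propo}

\begin{proof}
By H\"older's inequality, \eqref{JN} with $q=p/(p-1)$, and \ref{c}, the average of $|f-f_B|w$ over $B$ is at most a constant times $\|f\|_{\BMO(\Omega)}w_{2B}$ when $11B\Subset\Omega$. This gives \ref{i}.

Assume \ref{i}, and again use Lemma~\ref{chain} with $\sigma=2$ and $\varepsilon=\frac12$. Let $11B\Subset\Omega$ and $m\ge3$, and let $F\subset B$ satisfy $\mu(F)\le\delta^{m+1}\mu(B)$. Put $f=\sum_{j=1}^m\chi_{U_j}$. For any ball $D$, the sets of the chain that fail to contain $D$ are $U_1,\dots,U_k$ for some $0\le k\le m$. By \eqref{thin},
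\[
\fint_D|f-(m-k)|\dd\mu=\sum_{j=1}^k\frac{\mu(D\cap U_j)}{\mu(D)}\le\sum_{j=1}^k2^{j-k}\le2.
\]
Hence $\|f\|_{\BMO(\Omega)}\le4$. For $D=B$ we have $k=m$ by \eqref{nested}, so the same estimate gives $f_B\le2$. As $f=m$ almost everywhere on $F$, condition \ref{i} for $f/4$ yields
\[
(m-2)w(F)\le\int_B|f-f_B|w\dd\mu\le4Cw(2B)\le4Cw(11B).
\]
A large $m$ completes the proof.
\end{proof}

\section{From the qualitative condition to the reverse H\"older inequality}\label{sec:qual}

In the next theorem the hypothesis may involve any dilation $\sigma$, while the conclusion has the dilation $2$. For this reason the factors $4$ and $11$ above need no separate treatment.

\begin{theorem}\label{improve}
If $W(\sigma,\eta)$ holds for some $\sigma>1$ and $0<\eta<1/N_\sigma$, then \ref{d} holds. Moreover, \ref{d} implies \ref{c}.
\end{theorem}

\begin{proof}
Let $\varepsilon\le\frac12$ be as in $W(\sigma,\eta)$, let $\delta$ be given by Lemma~\ref{chain}, and put $\theta=\eta N_\sigma<1$. Given $2B\Subset\Omega$ and $F\subset B$, let $m$ be the integer with
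\[
\delta^{m+2}<\mu(F)/\mu(B)\le\delta^{m+1}.
\]
We claim that $w(F)\le\theta^{m-1}w(2B)$. This is clear if $m\le1$. Otherwise, fix $1\le k<m$ and take the balls $B_i$ from \eqref{key}. Since $\sigma B_i\subset U_{k+1}\subset2B\Subset\Omega$, the hypothesis applies to $B_i\cap U_k\subset B_i$, and
\[
w(U_k)\le\sum_iw(B_i\cap U_k)\le\eta\sum_iw(\sigma B_i)\le\theta\,w(U_{k+1}).
\]
Thus $w(F)\le w(U_1)\le\theta^{m-1}w(U_m)\le\theta^{m-1}w(2B)$, as claimed. Writing $\theta=\delta^\alpha$ with $\alpha>0$, we arrive at \ref{d} with $C=\theta^{-3}$.

Now assume \ref{d}. We may take $\alpha<1$. Put $q=1/(1-\alpha)$ and $T=CC_dw_{2B}$, and for $t>0$ let $s(t)=\mu(B\cap\{w>t\})/\mu(B)$. Applying \ref{d} to $F=B\cap\{w>t\}$ gives $t\,s(t)\le Ts(t)^\alpha$, that is, $s(t)\le(T/t)^q$. For $1<p<q$ it follows that
\[
\fint_Bw^p\dd\mu\le\int_0^\infty pt^{p-1}\min\{1,(T/t)^q\}\dd t=\frac q{q-p}\,T^p,
\]
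which is \ref{c}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $\eta_0\le1/N_2$, Theorem~\ref{improve} gives \ref{b} $\Rightarrow$ \ref{d} $\Rightarrow$ \ref{c}. Together with Proposition~\ref{easy}, this shows that all the conditions other than \ref{e} and \ref{i} are equivalent. By Propositions~\ref{fujii} and~\ref{bmo}, these two follow from \ref{c}, and by the same propositions and Theorem~\ref{improve} each of them implies \ref{c}.
\end{proof}

We end with the version for other dilations, which is stated in \cite[Theorem 4.4]{KKM} with an indication of the proof. The threshold there is $C_d^{-n}$, where $n=\lfloor\log_2(5\tau^2)\rfloor+1$ and $\tau$ is the dilation. It is covered by the next theorem, because $2^n\ge\max\{8,5\tau^2\}\ge5\tau+1$ and hence $N_\tau\le C_d^n$.

\begin{theorem}
Let $\tau>1$ and $\kappa=\max\{\tau,11\}$. Theorem~\ref{main} remains valid for $0<\eta_0\le1/N_\tau$ when $2B$ is replaced by $\tau B$ and $11B$ by $\kappa B$.
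\end{theorem}

\begin{proof}
A ball $D$ that meets both $B$ and $X\setminus\tau B$ has $\rad(D)>(\tau-1)\rad(B)/2$, and so $B\subset(1+4/(\tau-1))D$. With a larger $K$, depending also on $\tau$, the proof of Lemma~\ref{chain} therefore gives $U_m\subset\tau B$. The remaining proofs now apply with $\tau B$ in place of $2B$. Condition \ref{b} becomes $W(\tau,\eta)$, Propositions~\ref{fujii} and~\ref{bmo} yield $W(\tau^2,\eta)$ and $W(\kappa,\eta)$ for every $\eta>0$, and the factor $C_d$ in the definition of $T$ becomes $C_d^{\lceil\log_2\tau\rceil}$.
\end{proof}

\end{document}
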